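\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A direct proof of the Fan--Liu lower bound]{A direct proof of the Fan--Liu lower bound for oscillatory integrals, and Fourier frames on smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Liu recently showed that the Bruna--Nagel--Wainger estimate can be reversed,
$$|\widehat{\psi\,d\sigma}(\xi)|\gtrsim\sigma(B(p,|\xi|^{-1})),\qquad \vec n_p\parallel\xi,\ |\xi|\ge R_0,$$
locally uniformly in $p\in\{\psi>0\}$, if the hypersurface is convex, of finite type, and has at most one zero principal curvature at each point. We give a short direct proof. A single integration by parts, which produces a nonnegative integrand, replaces their passage to a limiting polynomial phase.

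We also give a short proof of their theorems on Fourier frames that needs no lower bound at points of zero curvature. It shows that no smooth closed hypersurface in $\R^d$, $d\ge2$, admits a Fourier frame.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Fourier transforms of surface measures}
Let $\Gamma\subset\R^d$, $d\ge2$, be a smooth embedded hypersurface with surface measure $\sigma$. Let $\vec n_p$ be a unit normal at $p$, and put $G^\pm(K):=\{\pm\vec n_p:p\in K\}$ for $K\subset\Gamma$. For $\psi\in C_0^\infty(\Gamma)$, the size of
$$\widehat{\psi\,d\sigma}(\xi)=\int e^{-2\pi ix\cdot\xi}\psi(x)\,d\sigma(x)$$
is governed by the points at which $\xi$ is normal to $\Gamma$. On any closed cone disjoint from $G^\pm(\supp\psi)$,
\begin{equation}\label{fast}
|\widehat{\psi\,d\sigma}(\xi)|\lesssim_N|\xi|^{-N}\quad\text{for every }N.
\end{equation}
When the Gaussian curvature has no zero on $\supp\psi$,
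\begin{equation}\label{upper}
|\widehat{\psi\,d\sigma}(\xi)|\lesssim(1+|\xi|)^{-\frac{d-1}2},\quad\xi\in\R^d.
\end{equation}
If in addition $\psi(p)\ne0$ and $\psi$ is supported close enough to $p$, then
\begin{equation}\label{lower}
|\widehat{\psi\,d\sigma}(\xi)|\gtrsim|\xi|^{-\frac{d-1}2}\quad\text{for large $\xi$ in an open cone containing }\pm\vec n_p.
\end{equation}
These are textbook consequences of the method of stationary phase; see Theorems 7.7.1 and 7.7.14 in \cite{Hor}. We shall also use the method in the following form.

\begin{prop}[a case of Theorem 7.7.5 in \cite{Hor}]\label{prop-sp}
Let $V\subset\R^n$ be an open ball and $V_0\subset V$ be compact. Let $H\in C^\infty(\overline V)$ be real-valued, with $D^2H\ge\kappa I$ for some $\kappa>0$ and $\nabla H(x_0)=0$ for some $x_0\in V_0$. If $b$ is smooth and supported in $V_0$, then for $\lambda\ge1$,
$$\int e^{i\lambda H(x)}b(x)\,dx=\Big(\frac{2\pi}\lambda\Big)^{\frac n2}e^{\frac{\pi in}4}e^{i\lambda H(x_0)}\frac{b(x_0)}{\sqrt{\det D^2H(x_0)}}+O(\lambda^{-\frac n2-1}).$$
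The error is controlled by $V,V_0,\kappa$ and the suprema of finitely many derivatives of $H$ and $b$.
\end{prop}

Now allow the curvature to vanish. We call $\Gamma$ convex if it is locally the graph of a convex function, and of finite type if no line has contact of infinite order with it. The cap $B(p,\delta)$ is understood locally: it is the component containing $p$ of
$$\{p'\in\Gamma:|(p'-p)\cdot\vec n_p|<\delta\}.$$
For convex $\Gamma$ of finite type and $\psi$ of small support, Bruna, Nagel and Wainger \cite{BNW} proved that $|\widehat{\psi\,d\sigma}(\xi)|\lesssim\sigma(B(p,|\xi|^{-1}))$ whenever $\xi\parallel\vec n_p$, uniformly in $p\in\supp\psi$. Fan and Liu \cite{FL} recently obtained a uniform reverse inequality, and our main purpose is to simplify its proof. The heart of the matter is one-dimensional.

\begin{thm}[cf.\ Theorem 1.2 in \cite{FL}]\label{thm-osc}
Let $M\ge2$ be an integer and $A\ge1$. Let $q\in C^M([-1,1])$ be convex and $a\in C^1([-1,1])$ be real-valued, with $\|q\|_{C^M},\|a\|_{C^1}\le A$ and
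$$q(0)=q'(0)=0,\quad q(x)\ge A^{-1}|x|^M,\quad a(0)\ge A^{-1},\quad a(\pm1)=0.$$
Then for all $\lambda\ge\lambda_0$,
$$\Big|\int_{-1}^1e^{\pm i\lambda q}a\,dx\Big|\ge\int_{-1}^1a\sin(\lambda q)\,dx\gtrsim|\{x:q(x)\le\lambda^{-1}\}|\gtrsim\lambda^{-\frac12},$$
where $\lambda_0$ and the implicit constants depend only on $A$ and $M$.
\end{thm}

Since only $A$ and $M$ enter the constants, this contains the statement for families $(q_\theta,a_\theta)$ in \cite{FL} (round $M$ up if it is not an integer). It requires $M$ derivatives of the phase instead of $M+1$. From it we deduce the main theorem.

\begin{thm}[Theorem 1.3 in \cite{FL}]\label{thm-surface}
Let $\Gamma\subset\R^d$, $d\ge2$, be smooth, convex and of finite type, with at most one zero principal curvature at each point. Each $p_0\in\Gamma$ lies in an open set $U\subset\Gamma$ with the following property. Given $0\le\psi\in C_0^\infty(U)$ and a compact set $K\subset\{\psi>0\}$, one can find $c,R_0>0$ such that
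$$|\widehat{\psi\,d\sigma}(\xi)|\ge c\,\sigma(B(p,|\xi|^{-1}))\quad\text{and}\quad|\widehat{\psi\,d\sigma}(\xi)|\ge c\,|\xi|^{-\frac{d-1}2}$$
whenever $p\in K$, $\xi\parallel\vec n_p$ and $|\xi|\ge R_0$.
\end{thm}

Examples in Sections 5 and 6 of \cite{FL} show that neither convexity nor the condition on principal curvatures can be dropped.

In \cite{FL} the one-dimensional bound is proved by contradiction. A subsequence of rescaled phases is shown to converge to a convex polynomial, the sine integral of this polynomial is shown to be positive by summing over periods, and uniform tail estimates justify an exchange of two limits. We replace these steps by the identity
\begin{equation}\label{identity}
\sin Q=\Big(\frac{1-\cos Q}{Q'}\Big)'+\frac{(1-\cos Q)\,Q''}{(Q')^2}.
\end{equation}
The last term is nonnegative for convex $Q$. Near the critical point it dominates a multiple of $(Q')^2Q''$, which can be integrated exactly.

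The idea of estimating the imaginary part comes from \cite[Section 5]{BNW} and \cite{FL}, as does the use of equivalent norms on polynomials. Taking $1-\cos$ as the primitive of $\sin$ is the classical way to see that a decreasing function has a nonnegative sine transform. To pass to Theorem \ref{thm-surface} we follow \cite{FL} in applying stationary phase in $d-2$ variables. We regard the resulting phase as a partial minimum of a convex function, so that their Schur complement computation and their use of the Morse lemma to measure the cap are not needed.

\subsection{Fourier frames on hypersurfaces}
A finite Borel measure $\mu$ on $\R^d$ admits a Fourier frame if, for some discrete set $\Lambda\subset\R^d$,
\begin{equation}\label{frame}
\|f\|_{L^2(\mu)}^2\lesssim\sum_{\lambda\in\Lambda}|\widehat{f\,d\mu}(\lambda)|^2\lesssim\|f\|_{L^2(\mu)}^2,\quad\forall\,f\in L^2(\mu).
\end{equation}
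Answering a question of Lev \cite{Lev} about the sphere, Iosevich, Lai, Liu and Wyman \cite{ILLW} ruled out Fourier frames on smooth boundaries of convex bodies with positive curvature. Chen and Liu \cite{CL} did the same for hemispheres and for compact immersed hypersurfaces of nonvanishing curvature. Fan and Liu \cite{FL} used Theorem \ref{thm-surface} to let the curvature vanish, under the hypotheses of that theorem.

It turns out that these hypotheses are unnecessary. If $\Gamma=-\Gamma$, a half of $\Gamma$ is an open subset $\Gamma'\subset\Gamma$ with $\sigma|_{\Gamma'}+\sigma|_{-\Gamma'}=\sigma$. A great circle is the intersection of $S^{d-1}$ with a two-dimensional subspace; for $d=2$ it is all of $S^1$.

\begin{thm}\label{thm-frame}
Let $\Gamma\subset\R^d$, $d\ge2$, be a smooth hypersurface of finite area. Assume that, for some compact $L\subset\Gamma$, the set $G^\pm(L)$ contains a neighborhood in $S^{d-1}$ of a great circle. Then $\sigma$ admits no Fourier frame. If $\Gamma=-\Gamma$, neither does the restriction of $\sigma$ to any half of $\Gamma$.
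\end{thm}

This applies to every smooth closed hypersurface, with $L=\Gamma$, because each $\theta\in S^{d-1}$ is normal to $\Gamma$ at a point maximizing $x\cdot\theta$.

Theorem \ref{thm-frame} also contains Theorems 1.4, 1.5 and 1.6 of \cite{FL}. In each of them $G^\pm(\Gamma)$ equals $S^1$ or, for $d\ge3$, contains a neighborhood of an equator, hence a compact neighborhood of a great circle. In each of them the Gauss map is open, either by assumption or because it is locally injective. If we exhaust $\Gamma$ by relatively compact open sets $V_k$, then one of the increasing open sets $G^\pm(V_k)$ covers that compact neighborhood, and we take $L=\overline{V_k}$.

The proof uses the summability and averaging argument of \cite{ILLW}, the localization and reflection of \cite{CL}, and the off-center averaging ball of \cite{FL}. The additional ingredient is Lemma \ref{lem-count}, in which Sard's theorem and the Knapp example show that few frequencies point in degenerate directions.

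\subsection*{Organization.} Sections \ref{sec-osc} and \ref{sec-surface} contain the proofs of Theorems \ref{thm-osc} and \ref{thm-surface}. Section \ref{sec-frame}, which is independent of both, contains the proof of Theorem \ref{thm-frame}.

\subsection*{Notation.} $X\lesssim Y$ means $X\le CY$ with $C$ depending only on the fixed data, and $X\approx Y$ means $X\lesssim Y\lesssim X$. We set $\|f\|_{C^m}:=\max_{0\le j\le m}\|f^{(j)}\|_\infty$ and $B_R:=\{\xi\in\R^d:|\xi|\le R\}$. For $E\subset S^{d-1}$, $\mathcal C_E:=\{t\theta:t\ge0,\ \theta\in E\}$.

\section{Proof of Theorem \ref{thm-osc}}\label{sec-osc}
We use the elementary inequality
\begin{equation}\label{interpolation}
\|f\|_{C^m}\le C_m\big(\|f\|_\infty+\|f^{(m)}\|_\infty\big),\quad f\in C^m([0,1]).
\end{equation}
To see it, let $P$ be the Taylor polynomial of $f$ at $0$ of degree $m-1$. Then $\|f-P\|_{C^m}\le\|f^{(m)}\|_\infty$, while $\|P\|_{C^m}\lesssim_m\|P\|_\infty$ by the equivalence of norms in finite dimensions.

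It suffices to treat $[0,1]$, since the same argument applies to $q(-x),a(-x)$ and the two sine integrals can be added. Let $\lambda>A$ and $Q:=\lambda q$. By convexity,
\begin{equation}\label{convex}
Q'(x)\ge Q(x)/x\ge A^{-1}\lambda x^{M-1}>0,\quad0<x\le1.
\end{equation}
Define $\delta\in(0,1)$ by $Q(\delta)=1$, so that $\{x\ge0:q(x)\le\lambda^{-1}\}=[0,\delta]$ and $Q'(\delta)\ge\delta^{-1}$. From $A^{-1}x^M\le q(x)\le Ax^2$ we get
\begin{equation}\label{delta}
(A\lambda)^{-1/2}\le\delta\le(A/\lambda)^{1/M}.
\end{equation}
So we only have to show that $\int_0^1a\sin Q\gtrsim\delta$ for large $\lambda$.

Write \eqref{identity} as $\sin Q=w'+\rho$, where
$$w:=\frac{1-\cos Q}{Q'}\ge0,\qquad\rho:=\frac{(1-\cos Q)\,Q''}{(Q')^2}\ge0.$$
On $(0,\delta]$ we have $w\le Q/Q'\le x$, and on $[\delta,1]$ we have $w\le2/Q'(\delta)\le2\delta$. Thus $w(0+)=0$ and $w\le2\delta$ everywhere. Also $\rho\le x^2Q''/2$ is bounded. As $a(1)=0$, integration by parts gives
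\begin{equation}\label{ibp}
\int_0^1a\sin Q\,dx=\int_0^1(a\rho-a'w)\,dx.
\end{equation}

The main contribution comes from $\rho$ on $[0,\delta]$. The function $f(s):=Q(\delta s)$ satisfies $0\le f\le1$ and $|f^{(M)}|\le A\lambda\delta^M\le A^2$ on $[0,1]$. By \eqref{interpolation}, $Q''\le C_0\delta^{-2}$ on $[0,\delta]$, where $C_0:=C_M(1+A^2)\ge1$. Multiplying by $2Q'$ and integrating from $0$, we obtain the Glaeser-type inequality
$$(Q')^2\le2C_0\delta^{-2}Q\quad\text{on }[0,\delta].$$
Since $1-\cos u\ge u^2/3$ for $0\le u\le1$, it follows that
\begin{equation}\label{main-term}
\int_0^\delta\rho\ge\int_0^\delta\frac{Q^2Q''}{3(Q')^2}\ge\frac{\delta^4}{12C_0^2}\int_0^\delta(Q')^2Q''=c_0\delta^4Q'(\delta)^3\ge c_0\delta,
\end{equation}
with $c_0:=1/(36C_0^2)$.

Now put $\epsilon:=c_0/(8A^2)$, so that $a\ge1/(2A)$ on $[0,\epsilon]$. By \eqref{delta}, $\delta\le\epsilon$ for large $\lambda$. Then $\rho\ge0$, $w\le2\delta$ and \eqref{main-term} give
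$$\int_0^\epsilon(a\rho-a'w)\ge\frac{c_0\delta}{2A}-2A\epsilon\delta=\frac{c_0\delta}{4A},$$
while by \eqref{convex},
$$\int_\epsilon^1|a\rho-a'w|\le2A\int_\epsilon^1\Big(\frac{Q''}{(Q')^2}+\frac1{Q'}\Big)\le\frac{4A}{Q'(\epsilon)}\le\frac{4A^2}{\epsilon^{M-1}\lambda}.$$
Since $\delta\ge(A\lambda)^{-1/2}$, the integral \eqref{ibp} is at least $c_0\delta/(8A)$ for $\lambda\ge\lambda_0(A,M)$. \qed

\section{Proof of Theorem \ref{thm-surface}}\label{sec-surface}
Let $n:=d-2$ and $z=(x,t)\in\R^n\times\R$. After a rigid motion, $p_0=0$ and $\Gamma$ is parametrized near $p_0$ by $\Phi(z)=(z,h(z))$, where $h$ is convex, $h(0)=0$ and $\nabla h(0)=0$. We take the $t$-axis in a direction of least principal curvature, so that $D_x^2h(0)$ is positive definite. For small $y\in\R^{d-1}$, the height over the tangent plane at $\Phi(y)$ is the nonnegative convex function
$$H_y(z):=h(y+z)-h(y)-\nabla h(y)\cdot z.$$

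By finite type and compactness of the sphere, there is an $M\ge2$ such that $\sum_{j=2}^M|\partial_v^jh(y)|\gtrsim1$ for all unit vectors $v$ and all small $y$. Applying \eqref{interpolation} with $m=M+1$ to the nondecreasing function $f(s)=H_y(sz)$, we get
$$|z|^M\lesssim\sum_{j=2}^M|f^{(j)}(0)|\lesssim H_y(z)+|z|^{M+1}$$
for small $y,z$. Hence, for some $r>0$,
\begin{equation}\label{height}
|z|^M\lesssim H_y(z)\lesssim|z|^2,\quad D_x^2H_y(z)\gtrsim I,\qquad|y|,|z|\le2r.
\end{equation}

By \eqref{height}, we can fix $\tau\in(0,r)$ such that $H_y(0,t)<H_y(x,t)$ whenever $|y|,|t|\le\tau$ and $|x|=r$. For $|y|,|t|\le\tau$, the minimum
$$q_y(t):=\min_{|x|\le r}H_y(x,t)$$
is then attained at a unique point $X_y(t)$, which lies in $\{|x|<r\}$. It is a nondegenerate critical point of $H_y(\cdot,t)$, so it is smooth in $(y,t)$ by the implicit function theorem. Being a partial minimum of a convex function, $q_y$ is convex. By \eqref{height}, $q_y(t)\gtrsim|t|^M$, $q_y(0)=q_y'(0)=0$ and $X_y(0)=0$. (When $d=2$ there is no variable $x$; we take $q_y=H_y$ and omit the steps involving $x$.)

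Let $U:=\Phi(\{|z|<\tau/2\})$, let $\psi,K$ be as in the theorem, and write $\psi\,d\sigma=b(z)\,dz$ in these coordinates. Suppose $p=\Phi(y)\in K$ and $\xi\parallel\vec n_p$. Since $|\widehat{\psi\,d\sigma}|$ is even, we may assume that $2\pi\xi=\lambda(\nabla h(y),-1)$ with $\lambda>0$. Then $\lambda\approx|\xi|$ and
\begin{equation}\label{phase}
-2\pi\xi\cdot(\Phi(y+z)-p)=\lambda H_y(z).
\end{equation}
The function $b(y+\cdot)$ is supported in $\{|z|<\tau\}$. Proposition \ref{prop-sp} applies in the variable $x$, uniformly in $(y,t)$, and gives
$$|\widehat{\psi\,d\sigma}(\xi)|=\Big|\int e^{i\lambda H_y(z)}b(y+z)\,dz\Big|=\Big(\frac{2\pi}\lambda\Big)^{\frac n2}\Big|\int_{-\tau}^\tau e^{i\lambda q_y(t)}a_y(t)\,dt\Big|+O(\lambda^{-\frac n2-1}),$$
where
$$a_y(t):=\frac{b\big(y+(X_y(t),t)\big)}{\sqrt{\det D_x^2H_y(X_y(t),t)}}.$$
Here $a_y(\pm\tau)=0$, and $a_y(0)\approx b(y)\gtrsim1$ because $p\in K$. Both $a_y(t)$ and $q_y(t)$ are smooth on the compact set $\{|y|,|t|\le\tau\}$. So $q_y(\tau\,\cdot)$ and $a_y(\tau\,\cdot)$ satisfy the hypotheses of Theorem \ref{thm-osc} with $A$ independent of $p\in K$. For large $\lambda$, the last integral is therefore bounded below in modulus by a multiple of
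$$\nu:=|\{t\in[-\tau,\tau]:\lambda q_y(t)\le1\}|\gtrsim\lambda^{-\frac12}.$$
This absorbs the error term, and so
\begin{equation}\label{surface-lower}
|\widehat{\psi\,d\sigma}(\xi)|\gtrsim\lambda^{-\frac n2}\nu\gtrsim|\xi|^{-\frac{d-1}2}.
\end{equation}

Finally we measure the cap. By \eqref{phase}, it is cut out by $\lambda H_y(z)<2\pi$. For large $\lambda$ this inequality fails on $|z|=\tau$ by \eqref{height}, so the cap lies over $\{|z|<\tau\}$. Taylor's formula in $x$ at the minimum gives
$$H_y(x,t)-q_y(t)\gtrsim|x-X_y(t)|^2.$$
Thus on the cap $|x-X_y(t)|\lesssim\lambda^{-1/2}$ and $\lambda q_y(t)<2\pi$. By convexity the latter implies $\lambda q_y(t/(2\pi))<1$, which confines $t$ to a set of measure at most $2\pi\nu$. By Fubini's theorem $\sigma(B(p,|\xi|^{-1}))\lesssim\lambda^{-n/2}\nu$, and \eqref{surface-lower} completes the proof. \qed

\section{Proof of Theorem \ref{thm-frame}}\label{sec-frame}
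Let $\Gamma'$ be either $\Gamma$ or a half of $\Gamma$, and suppose that \eqref{frame} holds for $\mu=\sigma|_{\Gamma'}$. In both cases
\begin{equation}\label{bessel}
\sum_{\lambda\in\Lambda}|\widehat{f\,d\sigma}(\lambda)|^2\lesssim\|f\|_{L^2(\sigma)}^2,\quad\forall\,f\in L^2(\sigma).
\end{equation}
Indeed, for a half, split $f$ into its parts on $\Gamma'$ and $-\Gamma'$, and note that replacing $f(x)$ by $\overline{f(-x)}$ exchanges the two halves and preserves $|\widehat{f\,d\sigma}|$.

Since $|\widehat\sigma|\gtrsim1$ near the origin, \eqref{bessel} with $f=e^{2\pi ix\cdot\xi}$ shows that every unit ball contains $O(1)$ points of $\Lambda$. Hence
\begin{equation}\label{sum-all}
\sum_{\lambda\in\Lambda}(R+|\lambda|)^{-d-1}\to0\quad\text{as }R\to\infty.
\end{equation}

Let $\Omega\subset S^{d-1}$ be the open set of all normals $\pm\vec n_p$ at points of nonzero Gaussian curvature, and let $D:=G^\pm(L)$. The compact set $Z:=D\setminus\Omega$ consists of critical values of local Gauss maps, so it has measure zero by Sard's theorem.

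\subsection{Counting frequencies in $\mathcal C_D$}
By \eqref{lower} and \eqref{bessel}, the series $\sum(1+|\lambda|)^{-(d-1)}$ converges over the points of $\Lambda$ in some open cone around each direction in $\Omega$. A finite covering and dominated convergence give, for every compact $E\subset\Omega$,
\begin{equation}\label{sum-regular}
\sum_{\lambda\in\Lambda\cap\mathcal C_E}(R+|\lambda|)^{-(d-1)}\to0\quad\text{as }R\to\infty.
\end{equation}

\begin{lem}\label{lem-count}
As $R\to\infty$, we have $\#(\Lambda\cap\mathcal C_D\cap B_R)=o(R^{d-1})$.
\end{lem}
\begin{proof}
Let $Z_\epsilon$ be the open $\epsilon$-neighborhood of $Z$ in $S^{d-1}$. By \eqref{sum-regular}, the directions in $D\setminus Z_\epsilon$ contribute $o(R^{d-1})$ points.

For $R>\epsilon^{-2}$, take a maximal $R^{-1/2}$-separated set $\theta_1,\dots,\theta_J$ in $D\cap Z_\epsilon$. Then $J\lesssim|Z_{2\epsilon}|R^{(d-1)/2}$. Each $\theta_j$ is normal to $\Gamma$ at some $p_j\in L$. Let $S_j\subset\Gamma$ be the geodesic ball of radius $\kappa R^{-1/2}$ about $p_j$. If $x\in S_j$, $0<|\lambda|\le R$ and $|\lambda/|\lambda|-\theta_j|\le R^{-1/2}$, then
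$$|\lambda\cdot(x-p_j)|\le R\,|\theta_j\cdot(x-p_j)|+R^{1/2}|x-p_j|\le C\kappa^2+\kappa\le\tfrac16$$
for a small $\kappa>0$ depending only on $\Gamma$ and $L$. Hence $|\widehat{1_{S_j}d\sigma}(\lambda)|\ge\sigma(S_j)/2$. By \eqref{bessel}, the number of such $\lambda\in\Lambda$ is $\lesssim\sigma(S_j)^{-1}\approx R^{(d-1)/2}$. Summing over $j$,
$$\limsup_{R\to\infty}R^{-(d-1)}\#(\Lambda\cap\mathcal C_D\cap B_R)\lesssim|Z_{2\epsilon}|,$$
with a constant independent of $\epsilon$. As $\epsilon\to0$, the right side tends to $|Z|=0$.
\end{proof}

\subsection{Failure of the lower frame bound}
Since $|Z|=0$, there are points $p_0$ of nonzero curvature whose normals are as close as we like to the given great circle. We can take $p_0\in\Gamma'$: for a half, these conditions are open and invariant under $p_0\mapsto-p_0$, and $\Gamma'\cup(-\Gamma')$ is dense in $\Gamma$. Rotate the circle slightly, within the interior of $D$, so that it passes through $\vec n_{p_0}$. Choose coordinates in which $\vec n_{p_0}=e_1$ and the circle lies in $\Pi:=\operatorname{span}(e_1,e_2)$. Let $\ell:=\R e_1$, and fix $\alpha\in(0,1)$ such that
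$$\{\theta\in S^{d-1}:\dist(\theta,\Pi)\le\alpha\}\subset D,\qquad E:=\{\theta\in S^{d-1}:\dist(\theta,\ell)\le\alpha\}\subset\Omega.$$

Take a nonzero $\phi\in C_0^\infty(\Gamma')$ on whose support the curvature is nonzero and $\dist(\vec n_p,\ell)\le\alpha/40$. For $R\ge1$, let $W_R:=Re_2+B_{\alpha R/10}$ and
$$m_R(\lambda):=\frac1{|W_R|}\int_{W_R}|\widehat{\phi\,d\sigma}(\lambda-\xi)|^2\,d\xi.$$
Averaging the lower bound in \eqref{frame} for $f=e^{2\pi ix\cdot\xi}\phi$ over $\xi\in W_R$, we get
\begin{equation}\label{contradiction}
\sum_{\lambda\in\Lambda}m_R(\lambda)\gtrsim1.
\end{equation}

On the other hand, $m_R(\lambda)\lesssim(R+|\lambda|)^{-(d-1)}$. This follows from \eqref{upper} directly if $|\lambda|>4R$, and by integrating its square over $B_{6R}$ otherwise. By \eqref{sum-regular} and Lemma \ref{lem-count}, the frequencies in $\mathcal C_E$ and those in $\mathcal C_D\cap B_{2R/\alpha}$ contribute $o(1)$ to \eqref{contradiction}.

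Let $\lambda$ be any other frequency, and put $s:=\dist(\lambda-Re_2,\ell)$. If $\lambda\notin\mathcal C_D$, then $s\ge\dist(\lambda,\Pi)\ge\alpha|\lambda|$. If $\lambda\in\mathcal C_D$, then $|\lambda|>2R/\alpha$ and $\lambda\notin\mathcal C_E$, so $s\ge\alpha|\lambda|-R\ge\alpha|\lambda|/2$. In both cases we also have $s\ge R-|\lambda|$, whence $R+|\lambda|\le s+2|\lambda|\le5s/\alpha$. Therefore, for $\xi\in W_R$,
$$|\lambda-\xi|\ge\dist(\lambda-\xi,\ell)\ge\frac\alpha{10}(R+|\lambda|)\ge\frac\alpha{20}|\lambda-\xi|.$$
So $\lambda-\xi$ lies in a fixed closed cone disjoint from $G^\pm(\supp\phi)$, and \eqref{fast} gives $m_R(\lambda)\lesssim(R+|\lambda|)^{-d-1}$. By \eqref{sum-all}, these frequencies also contribute $o(1)$ as $R\to\infty$. This contradicts \eqref{contradiction}. \qed

\end{document}
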